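\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\PMGL}{\mathrm{PMGL}}
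\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bor}{\mathrm{Bor}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Motivic completion and character theorems at all chromatic heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cX$ be a quotient stack over a field and $A$ a diagonalizable group. We prove that, once the Euler classes of $A$ are inverted, the derived completions of the cohomology of $\cX\times BA$ at the representations of $A$ are the Borel constructions of the twisted sectors of $\cX$. This holds for every module over algebraic cobordism, with no restriction on the singularities, the stabilizers or the characteristic. On smooth stacks it also holds for every localizing $\bbA^1$-homotopy invariant with Gysin sequences, and there the case $A=1$ is the Atiyah-Segal completion theorem. As the main application, we obtain the Hopkins-Kuhn-Ravenel character isomorphism and all its transchromatic refinements in algebraic geometry. After a flat extension of scalars, a motivic theory of height $n$ evaluated on a stack with finite stabilizers becomes a theory of height $t$ evaluated on its $(n-t)$-fold $p$-primary inertia stack. In particular, we compute the rationalized algebraic Morava $E$-theory of the quotient of any smooth quasi-projective variety by any finite group.
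\end{abstract}

\maketitle

\section{Statement of results}\label{sec:intro}

The completion theorem of Atiyah and Segal \cite{AS} describes equivariant $K$-theory near the identity of the group. Tabuada and Van den Bergh \cite{TV} proved it for localizing $\bbA^1$-homotopy invariants of smooth filtrable schemes. These invariants are modules over $K$-theory, so they only see chromatic heights at most one. In topology, the continuation of the theory to greater heights is the character theory of Hopkins-Kuhn-Ravenel \cite{HKR} and Stapleton \cite{Stapleton}. In this article we prove a completion theorem which is valid at all heights, and we deduce from it this character theory for algebraic stacks.

Let $k$ be a field. All schemes are separated and of finite type over $k$. By a {\em quotient stack} we mean a stack $[X/\GL_N]$ with $X$ a scheme. This class contains $[Y/G]$ whenever $G$ is an affine group scheme of finite type and $Y$ has a $G$-linearized ample line bundle. It is stable under products and contains every stack which is schematic, separated and of finite type over one of its members. We work in either of two settings. Each has a presheaf $\bR$ of $\mathbb E_\infty$-rings and a first Chern class $c(L)\in\pi_0\bR(\cX)$ for line bundles.
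\begin{itemize}
\item[(K)] Only smooth schemes and smooth quotient stacks are allowed, $\bR(\cX)$ is the algebraic $K$-theory of $\cX$, and $c(L)=1-[L^\vee]$.
\item[(M)] All quotient stacks are allowed, and $\bR(\cX)=\lim_{Y\to\cX}\PMGL(Y)$, where $Y$ runs over the schemes mapping to $\cX$. Here $\PMGL=\bigoplus_{j\in\bbZ}\Sigma^{2j,j}\MGL$ is periodic algebraic cobordism \cite[\S16]{BH}.
\end{itemize}
Given a diagonalizable group $A$ of finite type, we write $\hat A$ for its group of characters and $e_\lambda:=c(\lambda)\in\pi_0\bR(BA)$ for the Euler class of $\lambda\in\hat A$. Let $\cE$ be the multiplicative set generated by the $e_\lambda$ with $\lambda\neq1$.

\begin{definition}\label{def:theory}
An {\em oriented theory} is a presheaf $h$ of $\bR$-modules which satisfies the following five conditions.
\begin{itemize}
\item[(O1)] We have $h(\emptyset)=0$, and $h$ has the Mayer-Vietoris property for open substacks.
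\item[(O2)] If $\cX'\to\cX$ is a torsor under a vector bundle, then $h(\cX)\simeq h(\cX')$.
\item[(O3)] If $\bbP(W)$ is the bundle of lines in a vector bundle $W$ of rank $d$ on $\cX$, then the classes $c(\cO(-1))^i$, $0\le i<d$, induce an equivalence $h(\cX)^{\oplus d}\simeq h(\bbP(W))$.
\item[(O4)] If $\cX'\to\cX$ is a $\bbG_m$-torsor, then $h(\cX)\otimes_{\bR(B\bbG_m)}\bR(k)\simeq h(\cX')$.
\item[(O5)] If a split torus $T$ acts on a scheme $X$, and $A$ acts through a homomorphism $A\to T$, then restriction to the fixed points gives $h([X/A])[\cE^{-1}]\simeq h(X^A\times BA)[\cE^{-1}]$.
\end{itemize}
\end{definition}

There are two main families of examples; the conditions are verified in \S\ref{sec:examples}.
\begin{itemize}
\item[(a)] In setting (K), let $E$ be a localizing $\bbA^1$-homotopy invariant in the sense of \cite{TV}, with values in spectra. Assume that $E(\cZ)\to E(\cX)\to E(\cX\setminus\cZ)$ is a cofiber sequence for every closed immersion of smooth quotient stacks; this is condition (C4) of {\em loc.\ cit.} for the groups $\GL_N$. Then $h(\cX):=E(\mathrm{perf}_{\mathrm{dg}}(\cX))$ is an oriented theory.
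\item[(b)] In setting (M), let $\sE$ be any $\PMGL$-module over $k$, and $\mathfrak a$ a finitely generated ideal of the Lazard ring $\bbL$, possibly zero. Then $h(\cX):=\lim_{Y\to\cX}\sE(Y)^\wedge_{\mathfrak a}$ is an oriented theory. Every $\MGL$-module gives such an $\sE$ by periodization.
\end{itemize}

Given an oriented theory $h$, we set
\begin{equation}\label{eq:hA}
h_A(\cX):=h(\cX\times BA)[\cE^{-1}]\qquad\qquad h_A^\bor(\cX):=\lim_{Y\to\cX}h_A(Y)\,.
\end{equation}
By Lemma \ref{lem:Borel}, the second spectrum is the usual Borel construction for the theory $h_A$ on schemes. The two spectra differ even in family (b), because the limit does not commute with the inversion of $\cE$.

Let $\cX=[X/\GL_N]$, and let $V$ be its tautological vector bundle. The {\em stack of $A$-loops} $\cX^A$ is defined by $\cX^A(Y):=\Hom(Y\times BA,\cX)$. Its points are the pairs formed by a point of $\cX$ and a homomorphism from $A$ to its stabilizer. The ranks of the weight spaces of $V$ are locally constant, so
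$$\cX^A=\coprod_\rho\cX^A_\rho\qquad\text{with}\qquad\cX^A_\rho=[X^\rho/Z_\rho]\,.$$
Here $\rho\colon A\to\GL_N$ runs over the isomorphism classes of $N$-dimensional representations, $X^\rho$ is the fixed subscheme, and $Z_\rho$ is the centralizer. We call $\cX^A_\rho$ the {\em twisted sector} of $\rho$. It is smooth when $X$ is smooth \cite[Prop.~A.8.10]{CGP}.

Every map $Y\to\cX^A$ determines a map $Y\times BA\to\cX\times BA$ over $BA$. Pulling back along these maps gives the {\em character map}
\begin{equation}\label{eq:chi}
\chi\colon h_A(\cX)\too h_A^\bor(\cX^A)=\prod_\rho h_A^\bor(\cX^A_\rho)\,.
\end{equation}
It is natural in $\cX$ and linear over $\bR(\cX\times BA)[\cE^{-1}]$, which acts on the target through the same pull-backs. Finally, let $J_\rho\subset\pi_0\bR(B\GL_N\times BA)$ be the ideal generated by the differences of Chern classes $c_i(V)-c_i(\rho)$, $1\le i\le N$. Our first main result is the following.

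\begin{theorem}[Completion theorem for twisted sectors]\label{thm:completion}
Let $h$ be an oriented theory, $\cX=[X/\GL_N]$ a quotient stack, $A$ a diagonalizable group of finite type, and $\rho\colon A\to\GL_N$ a representation. Then $h_A^\bor(\cX^A_\rho)$ is $J_\rho$-complete, and the character map induces an equivalence
$$h_A(\cX)^\wedge_{J_\rho}\stackrel{\simeq}{\too}h_A^\bor(\cX^A_\rho)\,,$$
where the left-hand side is the derived completion.
\end{theorem}

At finite height the completion can be removed. Fix a prime $p$, which may be the characteristic of $k$. Let $v_i\in\bbL$ be the coefficient of $x^{p^i}$ in the $p$-series of the universal formal group law, so that $v_0=p$, and let $I_t:=(v_0,\ldots,v_{t-1})$. Given $n\ge1$, we say that a theory of family (b) has {\em height $n$} if $v_n$ acts invertibly on $\sE$ and $\mathfrak a=I_n$. Its homotopy groups are then modules over $\Lambda:=\bbL[v_n^{-1}]^\wedge_{I_n}$.

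Given $0\le t\le n$ and a power $q>1$ of $p$, we set
\begin{equation}\label{eq:C}
A:=\mu_q^{\,n-t}\qquad\qquad C_t:=\big(\Lambda[[w_1,\ldots,w_{n-t}]]/([q](w_1),\ldots,[q](w_{n-t}))\big)[\cE^{-1}]\,,
\end{equation}
where the $w_i$ stand for the Euler classes of the standard characters of $A$. The $\Lambda$-algebra $C_t$ is flat. As in \cite{HKR,Stapleton}, the ring $C_t/I_t$ is faithfully flat over $(\Lambda/I_t)[v_t^{-1}]$, so its formal group has height exactly $t$. Our second main result is the following.

\begin{theorem}[Motivic character theorem]\label{thm:character}
Let $h$ be a theory of height $n$ such that $I_t$ acts nilpotently on $\pi_\ast h(\cY)$ for every $\cY$. Let $\cX$ be a quotient stack none of whose geometric stabilizers contains $\mu_{pq}$. Then the character map induces an isomorphism
$$C_t\otimes_\Lambda\pi_\ast h(\cX)\stackrel{\simeq}{\too}\pi_\ast h_A^\bor(\cX^A)\,.$$
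On schemes, the theory on the right-hand side is given by $\pi_\ast h_A(Y)=C_t\otimes_\Lambda\pi_\ast h(Y)$.
\end{theorem}

The hypothesis on $h$ is empty for $t=0$. For $t>0$ it is achieved by replacing $\sE$ with $\sE/(v_0^{a_0},\ldots,v_{t-1}^{a_{t-1}})$. The hypothesis on $\cX$ holds for all large $q$ when the stabilizers are finite. The stack may be singular, and its stabilizers may be wild or non-reduced.

\begin{remark}[Related work]
\begin{itemize}
\item[(i)] For family (a) and $A=1$, Theorem \ref{thm:completion} is the derived Atiyah-Segal theorem. For filtrable schemes it is due to Krishna \cite{Krishna} in $K$-theory and to Tabuada-Van den Bergh \cite{TV} in general. Versions in $G$-theory and $K$-theory without filtrability are due to Carlsson-Joshua \cite{CJ}, Khan-Ravi \cite{KR} and Elmanto-Kubrak-Sosnilo \cite{EKS}. We claim no novelty for $A=1$.
\item[(ii)] For $K$-theory, the description by twisted sectors goes back to Vistoli \cite{Vistoli} for finite groups. Over $\bbC$ and with complex coefficients, the completions at semisimple conjugacy classes were computed by Edidin-Graham \cite{EG}. See Krishna-Nath \cite{KN} for derived completions in $K$-theory and cyclic homology. Hemminger \cite{Hemminger} relates mod-$p$ equivariant Chow rings to the twisted sectors of elementary abelian groups by means of Lannes' $T$-functor.
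\item[(iii)] For finite groups acting on finite complexes, the topological analogue of Theorem \ref{thm:character} is \cite[Thm.~C]{HKR} when $t=0$, and the main theorem of \cite{Stapleton} when $t>0$. Those proofs proceed by induction over equivariant cells. An algebraic stack has no such cells, and its Borel construction is not a homotopy orbit space. Even the motive of $BG$, with $G$ finite, need not be mixed Tate \cite{Totaro}.
\end{itemize}
To our knowledge, Theorem \ref{thm:completion} is new for algebraic cobordism, and Theorem \ref{thm:character} is new for every $n\ge2$.
\end{remark}

\begin{remark}[Strategy of proof]
We reduce to a torus $T$ by the splitting principle, as in \cite{AS,HKR}. A homomorphism $A\to T$ then gives a $T$-torsor $[X/A]\to[X/T]\times BA$. Reducing the character map modulo the Chern classes of this torsor turns it into the restriction to the $A$-fixed points, and (O5) applies. This torsor is a geometric substitute for the twisting operator of Edidin-Graham \cite{EG}; it is available for every formal group law. Condition (O5) is the concentration theorem of Segal and Thomason; see \cite{AKLPR,TV2} for recent forms. Theorem \ref{thm:character} follows by counting the roots of the $q$-series.
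\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Algebraic Morava $E$-theory}
The ring $\bbL_{(p)}$ is polynomial over $\bbZ_{(p)}$ on a set of generators which contains $v_1,v_2,\ldots$. Let $\sE$ be the quotient of $\PMGL_{(p)}$ by $v_n-1$ and by all the generators other than $v_1,\ldots,v_n$. The associated theory of height $n$ is {\em algebraic Morava $E$-theory}. The next result applies to it, and to every other theory of height $n$. It is proved in \S\ref{sec:finite}.

\begin{corollary}[Hopkins-Kuhn-Ravenel isomorphism]\label{cor:HKR}
Let $h$ be a theory of height $n$, and $G$ a finite group acting on a smooth quasi-projective scheme $X$. Let $q>1$ be a power of $p$ which annihilates the Sylow $p$-subgroups of $G$, and assume that $k$ contains a primitive $q^{\mathrm{th}}$ root of unity. Then we have an isomorphism
$$C_0\otimes_\Lambda\pi_\ast h([X/G])\simeq\Big(\prod_{(g_1,\ldots,g_n)}C_0\otimes_\Lambda\pi_\ast h(X^{g_1}\cap\cdots\cap X^{g_n})\Big)^G\,,$$
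where the product runs over the commuting $n$-tuples of elements of $p$-power order. In particular, if $\nu$ is the number of conjugacy classes of such tuples, then
$$C_0\otimes_\Lambda\pi_\ast h(BG)\simeq\big(C_0\otimes_\Lambda\pi_\ast h(k)\big)^{\oplus\nu}\,.$$
\end{corollary}

Totaro \cite{Totaro} showed that the Chow groups of $BG$ can grow without bound under extension of the base field. In contrast, the number $\nu$ depends only on $G$, $p$ and $n$. Since $C_0$ is faithfully flat over $\Lambda[1/p]$, the only information lost in the extension of scalars is $p$-power torsion.

\subsection{Descending the chromatic tower}
The next result shows that the {\em untwisted} Morava $K$-theory of a stack controls its twisted sectors at every lower height.

\begin{corollary}\label{cor:descend}
Let $h$ be a theory of height $n$, and $f\colon\cX\to\cY$ a morphism of quotient stacks with finite stabilizers. Assume that $f$ induces an equivalence on $h/(v_0,\ldots,v_{n-1})$. Then, for every $0\le t\le n$ and all large $q$, the morphism $f^A\colon\cX^A\to\cY^A$ induces an equivalence on $(h/(v_0,\ldots,v_{t-1}))_A^\bor$.
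\end{corollary}
\begin{proof}
By completeness, $f$ induces an equivalence on $h$, and hence on $h/(v_0,\ldots,v_{t-1})$. Now apply Theorem \ref{thm:character} to the latter theory and use the naturality of $\chi$.
\end{proof}

\subsection{Localizing invariants}
Family (a) contains algebraic $K$-theory, by \cite[Thms.~2.7 and 5.7]{ThomasonActions}. It therefore contains $K$-theory with coefficients and \'etale $K$-theory with coefficients.

Assume that $E$ preserves filtered colimits, and take $A=\mu_m$. The category of perfect complexes on $\cX\times BA$ is the orthogonal sum of $m$ copies of that on $\cX$. Hence
$$\pi_\ast h_A(\cX)=\pi_\ast E(\cX)\otimes\bbZ[\hat A][\cE^{-1}]=\pi_\ast E(\cX)\otimes\bbZ[\zeta_m,1/m]\,,$$
and $J_\rho$ cuts out the conjugacy class of $\rho(\zeta_m)$. Theorem \ref{thm:completion} identifies the completion of $E(\cX)$ at this class with the Borel construction of $[X^\rho/Z_\rho]$, both with coefficients in $\bbZ[\zeta_m,1/m]$. This is a form of the Edidin-Graham theorem over an arbitrary field, in which only $m$ is inverted.

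\subsection{Algebraic cobordism and motivic cohomology}
Theorem \ref{thm:completion} needs no bound on the height or on the stabilizers. With $\sE=\PMGL$, it recovers the theory $h_A^\bor$ of each twisted sector from the algebraic cobordism of $\cX\times BA$. With $\sE$ the periodization of $H\bbZ/p$ and $A=\mu_p^s$, it does the same for mod-$p$ motivic cohomology. On singular schemes these are the $\bbA^1$-invariant theories represented in the motivic stable homotopy category. We prove nothing about the non-$\bbA^1$-invariant $K$-theory of singular stacks studied in \cite{EKS}.

\subsection*{Notations}
We write $T\subset\GL_N$ for the diagonal torus, $L_1,\ldots,L_N$ for the tautological line bundles on $BT$, and $x_i:=c(L_i)$. The class $c_i(V)$ pulls back to the $i^{\mathrm{th}}$ elementary symmetric function of the $x_j$. We will use the following standard facts, valid in both settings:
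\begin{gather}
c(L)-c(M)\text{ is a unit multiple of }c(L\otimes M^{-1})\,,\label{eq:unit}\\
c(\cO(-1))^d=0\text{ on }\bbP^{d-1}\,,\qquad\qquad\bR(B\bbG_m)/x\simeq\bR(k)\,,\label{eq:basic}
\end{gather}
where $x$ is the universal first Chern class. In setting (K) they follow from $\pi_\ast\bR(BT)=\pi_\ast\bR(k)\otimes\bbZ[\hat T]$ and the projective bundle theorem. In setting (M) they follow from $\pi_\ast\bR(BT)=\pi_\ast\bR(k)[[x_1,\ldots,x_N]]$, the formal group law and the projective bundle theorem.

\section{Derived completion and the Borel construction}

Let $S$ be an $\mathbb E_\infty$-ring, $M$ an $S$-module, and $y$ a finite sequence in $\pi_0S$. We write $M/y$ for the iterated cofiber of multiplication by the terms of $y$. Each term of $y$ acts nilpotently on $\pi_\ast(M/y)$. We will use the following properties of derived completion \cite[\S7.3]{Lurie}.
\begin{itemize}
\item The $(y)$-complete modules are stable under limits and retracts. They are complete for every smaller finitely generated ideal.
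\item If $(y)$ acts nilpotently on $\pi_\ast M$, then $M$ is $(y)$-complete.
\item A map $M\to M'$ with $(y)$-complete target identifies $M'$ with $M^\wedge_{(y)}$ if and only if $M/y\simeq M'/y$.
\end{itemize}

\begin{lemma}\label{lem:Koszul}
Let $y,z^1,\ldots,z^m$ be finite sequences in $\pi_0S$. Assume that every prime ideal containing $y$ contains one of the sequences $z^j$. If $M/z^j=0$ for every $j$, then $M/y=0$.
\end{lemma}
\begin{proof}
We first claim that if $Q/z=0$ and $Q[z_i^{-1}]=0$ for every term $z_i$ of $z$, then $Q=0$. Indeed, $Q/z_1=0$ by induction on the length of $z$, and so $Q=Q[z_1^{-1}]=0$.

Now let $Q:=M/y$. Every product $a_1\cdots a_m$, with $a_j$ a term of $z^j$, lies in the radical of $(y)$. Hence $Q[(a_1\cdots a_m)^{-1}]=0$. Applying the claim to $z^m,z^{m-1},\ldots,z^1$ in turn, we find that $Q[(a_1\cdots a_j)^{-1}]=0$ for $j=m-1,\ldots,0$.
\end{proof}

Given a presheaf of spectra $F$ on schemes and a stack $\cX$, set $F^\bor(\cX):=\lim_{Y\to\cX}F(Y)$. Colimits of presheaves are stable under base change. Therefore, for every smooth schematic morphism $\cX'\to\cX$, separated and of finite type, we have
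\begin{equation}\label{eq:basechange}
F^\bor(\cX')\simeq\lim_{Y\to\cX}F(Y\times_\cX\cX')\,.
\end{equation}
Let $U_j$, $j\ge N$, be the scheme of injective linear maps $\bbA^N\to\bbA^j$. The next lemma is the argument of Morel-Voevodsky \cite[\S4.2]{MV}.

\begin{lemma}\label{lem:Borel}
Let $F$ be an $\bbA^1$-invariant Zariski sheaf. Then $F(Y)\simeq\lim_jF(Y\times U_j)$ for every scheme $Y$, and
$$F^\bor([X/\GL_N])\simeq\lim_jF(X\times^{\GL_N}U_j)\,.$$
\end{lemma}
\begin{proof}
The transition map $U_j\to U_{j+N}$ is joined to a constant map by the two homotopies $f\mapsto(f,s\cdot\mathrm{id})$ and $f\mapsto(sf,\mathrm{id})$, $s\in\bbA^1$. This gives the first equivalence. By \eqref{eq:basechange}, it suffices to check the second one after base change to a scheme $Y\to[X/\GL_N]$. Zariski locally on $Y$ the corresponding $\GL_N$-torsor is trivial, and we are reduced to the first equivalence.
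\end{proof}

\section{Examples of oriented theories}\label{sec:examples}

\begin{proposition}
The theories of family {\rm(a)} satisfy conditions {\rm(O1)--(O5)}.
\end{proposition}
\begin{proof}
The action of $K$-theory is constructed in \cite[\S5]{TV}. On a smooth quotient stack the perfect complexes form the bounded derived category of coherent sheaves. Restriction to an open substack is therefore a Verdier quotient, whose kernel depends only on a neighbourhood of the complement. This gives (O1).

Condition (O3) follows from the semi-orthogonal decomposition of a projective bundle. A torsor under a vector bundle is the complement of a hyperplane in a projective bundle, so (O2) follows from (O3) and the Gysin sequence; see \cite[\S9]{TV}.

For (O4), let $\cX'$ be the complement of the zero section in a line bundle $L$. By (O2) and the Gysin sequence, push-forward along the zero section identifies $h(\cX)$ with the fiber of $h(\cX)\simeq h(L)\to h(\cX')$. This push-forward is multiplication by the class of the zero section. In the universal case, that class freely generates the fiber of $\bR(B\bbG_m)\to\bR(k)$. Condition (O4) follows.

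For (O5), let $i\colon X^A\to X$ be the inclusion. By Sumihiro's theorem \cite[Cor.~3.11]{Sumihiro}, $X$ is covered by $T$-stable affine opens. On each of them, the ideal of $X^A$ is generated by the semi-invariant functions of non-trivial $A$-weight. Hence $X\setminus X^A$ has a finite cover by stable opens on each of which some $e_\lambda$, $\lambda\neq1$, vanishes. By (O1), we get $h([U/A])[\cE^{-1}]=0$ for every $A$-stable open $U\subset X\setminus X^A$. The Gysin sequence then shows that $i_\ast$ becomes an equivalence after inverting $\cE$.

It remains to prove the same for $i_\ast i^\ast$, which is multiplication by $[i_\ast\cO]$. By (O1), this can be checked on $A$-stable neighbourhoods of the points of $X^A$. Near such a point, the smooth subscheme $X^A$ is cut out by a regular sequence of semi-invariant functions of non-trivial $A$-weight. By the Koszul resolution, $[i_\ast\cO]$ is then an element of $\cE$.
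\end{proof}

For family (b) we need two lemmas, which will be used again in \S\ref{sec:proof2}.

\begin{lemma}\label{lem:strata}
Let a split torus $T$ act on a scheme $X$, and let $Z\subset X$ be a $T$-stable closed subscheme. There is a finite chain of reduced $T$-stable closed subschemes from $Z_{\mathrm{red}}$ to $X_{\mathrm{red}}$ whose successive differences have the form $O=T/D\times O'$. Here $D\subset T$ is a closed subgroup and $T$ acts trivially on $O'$. In particular, every character of $T$ which is trivial on $D$ defines a trivial line bundle on $[O/T]$.
\end{lemma}
\begin{proof}
Thomason's generic slice theorem \cite[Prop.~4.10]{ThomasonComparison} states that every non-empty reduced $T$-scheme has a non-empty $T$-stable open subscheme of this form. Apply it to $(X\setminus Z)_{\mathrm{red}}$ and use noetherian induction.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $h$ belong to family {\rm(b)}, and let $\cZ$ be a closed substack of a quotient stack $\cY$. If a line bundle $L$ on $\cY$ is trivial on $\cY\setminus\cZ$, then $c(L)^2$ annihilates the homotopy groups of the fiber of $h(\cY)\to h(\cZ)$. If $\cY\setminus\cZ$ is empty, then this fiber is zero.
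\end{lemma}
\begin{proof}
Assume first that $\cY=Y$ is a scheme, and let $j$ be the inclusion of the open complement. By the localization theorem of Morel-Voevodsky \cite[\S3, Thm.~2.21]{MV}, the fiber is the $\mathfrak a$-completion of the spectrum of global sections of $j_!j^\ast\sE_Y$. Multiplication by $c(L)$ on this object is obtained by applying $j_!$ to multiplication by $c(j^\ast L)=0$. Hence it is null.

In general, by Lemma \ref{lem:Borel}, the fiber is the limit of a tower of such fibers. We conclude by the Milnor sequence.
\end{proof}

\begin{proposition}
The theories of family {\rm(b)} satisfy conditions {\rm(O1)--(O5)}.
\end{proposition}
\begin{proof}
For schemes and $\mathfrak a=0$, conditions (O1)--(O4) are Zariski descent, homotopy invariance, the projective bundle theorem and the Thom isomorphism. These hold for $\MGL$-modules over any of our schemes; see \cite{CD,NSO}. They pass to completions, and then to stacks by \eqref{eq:basechange}. For (O4), this uses that $\bR(k)$ is a perfect $\bR(B\bbG_m)$-module, by \eqref{eq:basic}.

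For (O5), let $\alpha\colon A\to T$ be the given homomorphism, and apply Lemma \ref{lem:strata} to $Z=X^A$. A stratum $O=T/D\times O'$ is not fixed by $A$, so $\alpha$ does not factor through $D$. Hence some $\lambda\in\hat T$ is trivial on $D$ and has $\lambda\circ\alpha\neq1$. The line bundle $\lambda\circ\alpha$ is trivial on $[O/A]$. By Lemma \ref{lem:kill} and induction along the chain, an element of $\cE$ annihilates the homotopy groups of the fiber of $h([X/A])\to h(X^A\times BA)$.
\end{proof}

\section{Twisted sectors of bundles}\label{sec:bundles}

Let $h$ be an oriented theory. Given an open and closed substack $\cZ\subset\cX^A$, we write $\chi_\cZ\colon h_A(\cX)\to h_A^\bor(\cZ)$ for the corresponding component of \eqref{eq:chi}.

\begin{proposition}\label{prop:bundles}
Let $\cX'\to\cX$ be a morphism, and $\cZ'\subset(\cX')^A$ the preimage of $\cZ$. As maps of $\bR(\cX\times BA)$-modules, the following hold.
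\begin{itemize}
\item[(i)] If $\cX'=\bbP(W)$, with $W$ of rank $d$, then $\chi_{\cZ'}$ is equivalent to $\chi_\cZ^{\oplus d}$.
\item[(ii)] If $\cX'$ is a torsor under a vector bundle $W$, then $\chi_{\cZ'}$ is equivalent to $\chi_\cZ$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $Y\to\cZ$ be a map from a scheme, and $Y':=Y\times_\cZ\cZ'$. Thus $Y'$ parametrizes the lifts to $\cX'$ of the map $Y\times BA\to\cX$. The pull-back of $W$ to $Y\times BA$ has a finite weight decomposition $\bigoplus_\lambda W_\lambda\boxtimes\lambda$.

(i) Let $\xi:=c(\cO(-1))$. By (O3), the classes $1,\xi,\ldots,\xi^{d-1}$ identify $h_A(\cX)^{\oplus d}$ with $h_A(\cX')$. Since $\chi$ is linear, it suffices by \eqref{eq:basechange} to show that the same classes identify $h_A(Y)^{\oplus d}$ with $h_A(Y')$.

An $A$-stable line lies, locally on the base, in a single weight space. Hence $Y'=\coprod_\lambda\bbP(W_\lambda)$. On the component of $\lambda$, the class $\xi$ acts as $\eta_\lambda:=c(\cO(-1)\boxtimes\lambda)$. By (O1), we may assume that each $W_\lambda$ is trivial, say of rank $d_\lambda$.

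Let $M:=\pi_\ast h_A(Y)$. Condition (O3), applied to the bundle $W_\lambda\boxtimes\lambda$ on $Y\times BA$, gives
$$\pi_\ast h_A(\bbP(W_\lambda))=\bigoplus_{i<d_\lambda}M\eta_\lambda^i\,.$$
By \eqref{eq:unit} and \eqref{eq:basic}, we have $(\eta_\lambda-e_\lambda)^{d_\lambda}=0$. The map under study is therefore the canonical map
$$\bigoplus_{i<d}M\xi^i=M[\xi]\Big/\prod_\lambda(\xi-e_\lambda)^{d_\lambda}\too\prod_\lambda M[\xi]/(\xi-e_\lambda)^{d_\lambda}\,.$$
For $\lambda\neq\mu$, the difference $e_\lambda-e_\mu$ is a unit multiple of $e_{\lambda\mu^{-1}}\in\cE$. Hence this map is bijective by the Chinese remainder theorem.

(ii) In this case $Y'$ is the fixed subscheme of an $A$-equivariant torsor over $Y$. Since $A$ is linearly reductive, invariant sections exist locally on $Y$. Hence $Y'\to Y$ is a torsor under the part of $W$ of trivial weight. We conclude by (O2) and \eqref{eq:basechange}.
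\end{proof}

Let $\cX=[X/\GL_N]$ and $\cY:=[X/T]$. Homomorphisms $A\to T$ are locally constant in families, so
$$\cY^A=\coprod_{\alpha\in\Hom(A,T)}\cY^A_\alpha\qquad\text{with}\qquad\cY^A_\alpha=[X^\alpha/T]\,.$$
The preimage of $\cX^A_\rho$ is the union of the $\cY^A_\alpha$ with $\alpha$ in the finite set $\Sigma_\rho$ of orderings $(\alpha_1,\ldots,\alpha_N)$ of the weights of $\rho$.

\begin{corollary}[Reduction to a torus]\label{cor:reduction}
Let $\cZ\subset\cX^A$ be open and closed, with preimage $\cZ'\subset\cY^A$. Then $\chi_{\cZ'}$ is equivalent to $\chi_\cZ^{\oplus N!}$ as a map of $\bR(\cX\times BA)$-modules.
\end{corollary}
\begin{proof}
The stack $\cY$ parametrizes the complete flags in $V$ together with a splitting. Hence $\cY\to\cX$ is a composition of projective bundles of vector bundles of ranks $N,N-1,\ldots,2$ and of torsors under vector bundles. Apply Proposition \ref{prop:bundles} to each of them.
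\end{proof}

\section{Proof of Theorem \ref{thm:completion}}

We treat first the action of the torus, and then the general case.

\subsection*{Step I: case of a torus}
Let $\cY=[X/T]$ and $S:=\bR(BT\times BA)[\cE^{-1}]$. Given $\alpha\colon A\to T$, let $z^\alpha$ be the following sequence in $\pi_0S$:
$$z^\alpha_i:=c(L_i\boxtimes\alpha_i^{-1})\qquad1\le i\le N\,.$$
By \eqref{eq:unit}, it generates the same ideal as the elements $x_i-e_{\alpha_i}$.

\begin{proposition}\label{prop:torus}
Let $\Sigma\subset\Hom(A,T)$ be a finite set, and consider the map of $S$-modules
$$\chi_\Sigma\colon h_A(\cY)\too\prod_{\beta\in\Sigma}h_A^\bor(\cY^A_\beta)\,.$$
\begin{itemize}
\item[(i)] The factor $h_A^\bor(\cY^A_\beta)$ is $(z^\beta)$-complete.
\item[(ii)] For every $\alpha\in\Sigma$, the map $\chi_\Sigma/z^\alpha$ is an equivalence.
\end{itemize}
\end{proposition}
\begin{proof}
Given $Y\to\cY^A_\beta$, the associated map $Y\times BA\to\cY\times BA$ pulls $L_i$ back to $L_i\boxtimes\beta_i$. Hence $z_i^\alpha$ acts on $h_A(Y)$ as $c(L_i\boxtimes\beta_i\alpha_i^{-1})$. On an open subscheme of $Y$ where $L_i$ is trivial, this class is $e_{\beta_i\alpha_i^{-1}}$. By (O1), it follows that $z_i^\alpha$ acts nilpotently on $\pi_\ast h_A(Y)$ if $\alpha_i=\beta_i$, and invertibly otherwise. Passing to the limit over $Y$, we obtain item (i). We also obtain $h_A^\bor(\cY^A_\beta)/z^\alpha=0$ for $\beta\neq\alpha$.

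It remains to show that the component of $\alpha$ becomes an equivalence modulo $z^\alpha$. This component is the composition
\begin{equation}\label{eq:factor}
h_A([X/T])\stackrel{\mathrm{ev}^\ast}{\too}h_A([X^\alpha/T])\too h_A^\bor([X^\alpha/T])\,.
\end{equation}
Here $\mathrm{ev}\colon[X^\alpha/T]\times BA\to[X/T]\times BA$ is induced by the inclusion $X^\alpha\subset X$ and by the automorphism $(t,a)\mapsto(t\alpha(a),a)$ of $T\times A$.

The line bundles $L_i\boxtimes\alpha_i^{-1}$ define a $T$-torsor over $[X/T]\times BA$. Its total space is $[X/T]\times_{BT}BA=[X/A]$, where $A$ acts through $\alpha$. These line bundles pull back along $\mathrm{ev}$ to the line bundles $L_i\boxtimes\cO$. We therefore have a cartesian square of stacks over $BA$
$$\begin{array}{ccc}
X^\alpha\times BA&\too&[X/A]\\
\downarrow&&\downarrow\\
{[X^\alpha/T]}\times BA&\stackrel{\mathrm{ev}}{\too}&[X/T]\times BA\,,
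\end{array}$$
whose vertical maps are $T$-torsors and whose upper map is the inclusion of the fixed points.

By \eqref{eq:basic}, tensoring with $\bR(k)$ over $\bR(B\bbG_m)$ amounts to taking the cofiber of a first Chern class. This operation commutes with limits and with the inversion of $\cE$. Apply (O4) successively to the $N$ line bundles, using \eqref{eq:basechange} for the last term of \eqref{eq:factor}. We find that the reduction of \eqref{eq:factor} modulo $z^\alpha$ is
$$h([X/A])[\cE^{-1}]\too h_A(X^\alpha)\too h_A^\bor(X^\alpha)\,.$$
The first map is an equivalence by (O5). The second is an equivalence because $X^\alpha$ is a scheme.
\end{proof}

\subsection*{Step II: general case}
Let $y_i:=c_i(V)-c_i(\rho)$. We need to show that $h_A^\bor(\cX^A_\rho)$ is $(y)$-complete, and that the component of $\chi$ at $\rho$ is an equivalence modulo $y$. By Corollary \ref{cor:reduction}, it suffices to prove both assertions for $\chi_\Sigma$, with $\Sigma=\Sigma_\rho$.

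For every $\alpha\in\Sigma_\rho$, the images of the $y_i$ in $\pi_0S$ are, up to sign, the coefficients of the polynomial
\begin{equation}\label{eq:poly}
\prod_{i=1}^N(u-x_i)-\prod_{i=1}^N(u-e_{\alpha_i})\,.
\end{equation}
Hence $(y)\subset(z^\alpha)$. By Proposition \ref{prop:torus}(i), the target of $\chi_\Sigma$ is $(y)$-complete.

Now let $\mathfrak p\subset\pi_0S$ be a prime ideal containing $y$. The polynomial \eqref{eq:poly} vanishes over the domain $\pi_0S/\mathfrak p$. Hence, modulo $\mathfrak p$, the $x_i$ are a permutation of the Euler classes of the weights of $\rho$. This means that $\mathfrak p$ contains $z^\alpha$ for some $\alpha\in\Sigma_\rho$. By Proposition \ref{prop:torus}(ii), Lemma \ref{lem:Koszul} applies to the cofiber of $\chi_\Sigma$. It shows that $\chi_\Sigma/y$ is an equivalence.\qed

\section{Proof of Theorem \ref{thm:character}}\label{sec:proof2}

Let $\hat\bR$ be the theory of height $n$ associated to $\PMGL[v_n^{-1}]$. It is a presheaf of $\bR$-algebras, and $h$ is a module over it. The ring $\pi_0\hat\bR(k)$ is derived $I_n$-complete, and $v_0,\ldots,v_{n-1}$ is a regular sequence in $\bbL$. Hence $\pi_0\hat\bR(k)$ is a $\Lambda$-algebra. In particular, power series over $\Lambda$ can be evaluated on first Chern classes.

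Recall that, modulo $I_t$, the $p$-series is a power series in $x^{p^t}$ with leading term $v_tx^{p^t}$. Hence, modulo $I_t$, the $q$-series is a power series in $x^{q^t}$. Over $\Lambda/I_n$ it is a unit multiple of $x^{q^n}$. By Weierstrass preparation, we have
$$[q](x)=g(x)\cdot(\text{unit})\quad\text{in }\Lambda[[x]]\,,$$
where $g$ is a monic polynomial of degree $q^n$ which is congruent to $x^{q^n}$ modulo $I_n$. By uniqueness of the preparation, $g$ is a polynomial in $x^{q^t}$ modulo $I_t$.

\subsection*{Step I: K\"unneth formula}

\begin{lemma}\label{lem:Kunneth}
For every quotient stack $\cY$, the map $C_t\otimes_\Lambda\pi_\ast h(\cY)\to\pi_\ast h_A(\cY)$ is bijective.
\end{lemma}
\begin{proof}
Let $w$ be the first Chern class of the tautological line bundle $L$ on $B\bbG_m$. The ring $\Lambda[[w]]/([q](w))=\Lambda[w]/(g(w))$ is free over $\Lambda$ on the powers $w^i$, $i<q^n$. By induction on the number of factors of $A$, followed by the inversion of $\cE$, it suffices to show that these powers induce an equivalence
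\begin{equation}\label{eq:Kunneth}
h(\cY)^{\oplus q^n}\too h(\cY\times B\mu_q)\,.
\end{equation}
Both sides are $I_n$-complete, so we may replace $h$ by $h/(v_0,\ldots,v_{n-1})$. Then $M:=\pi_\ast h(\cY)$ is annihilated by a power of $I_n$.

By (O3) and Lemma \ref{lem:Borel}, we have $\pi_\ast h(\cY\times B\bbG_m)=M[[w]]$. The map $B\mu_q\to B\bbG_m$ is the $\bbG_m$-torsor of $L^{\otimes q}$. By (O4), the target of \eqref{eq:Kunneth} is the cofiber of multiplication by $g(w)$ on $h(\cY\times B\bbG_m)$. It remains to show that the following map is bijective:
$$M[[w]]\oplus\bigoplus_{i<q^n}Mw^i\too M[[w]]\,,\qquad(a,b)\mapsto g(w)a+b\,.$$
Filtering $M$ by the powers of $I_n$ reduces us to the case $I_nM=0$. In that case $g(w)$ acts as $w^{q^n}$, and the claim is clear.
\end{proof}

\subsection*{Step II: roots of the $q$-series}

\begin{lemma}\label{lem:roots}
The element $\prod_{\lambda\in\hat A}(x-e_\lambda)$ is nilpotent in the ring $C_t[x]/(I_t,g(x))$. If $t<n$, then $v_t$ is invertible in $C_t/I_t$.
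\end{lemma}
\begin{proof}
Consider a homomorphism from $C_t/I_t$ to a field $\Omega$. Over $\Omega$, the polynomial $g$ has degree $q^n$ and is a polynomial in $x^{q^t}$. Moreover, $\Omega$ has characteristic $p$ if $t>0$. Hence $g$ has at most $q^{n-t}$ distinct roots in $\Omega$.

Each $e_\lambda$ is a root of $g$, because $[q](e_\lambda)=e_{\lambda^q}=0$. By \eqref{eq:unit}, these $q^{n-t}$ roots are distinct. So they are all the roots, and the product lies in every prime ideal of $C_t[x]/(I_t,g(x))$.

If $t<n$ and $v_t$ vanished in $\Omega$, the same count would allow at most $q^{n-t-1}$ roots, which is a contradiction.
\end{proof}

\subsection*{Step III: conclusion}
By Lemma \ref{lem:Kunneth}, we need to show that the character map \eqref{eq:chi} is an equivalence. By Corollary \ref{cor:reduction}, it suffices to show this for $\cY=[X/T]$. Since $A$ is finite, so is $\Sigma:=\Hom(A,T)$. The character map of $\cY$ is then the map $\chi_\Sigma$ of Proposition \ref{prop:torus}.

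Apply Lemma \ref{lem:strata} with $Z=\emptyset$. Each group $D$ which occurs embeds in a geometric stabilizer of $\cX$, so it does not contain $\mu_{pq}$. Hence $\hat D$ is finite, and its $p$-primary part is annihilated by $q$. Choose an integer $m$ prime to $p$ such that $qm$ annihilates all the groups $\hat D$. Then $L_i^{\otimes qm}$ is trivial on every stratum.

By Lemma \ref{lem:kill}, the class $c(L_i^{\otimes qm})=[m]([q](x_i))$ acts nilpotently on $\pi_\ast h(\cY)$. Since $m$ is a unit in $\Lambda$, this class is a unit multiple of $g(x_i)$. By hypothesis, $I_t$ also acts nilpotently. Lemmas \ref{lem:Kunneth} and \ref{lem:roots} then imply that the elements
$$\prod_{\lambda\in\hat A}(x_i-e_\lambda)\qquad1\le i\le N$$
act nilpotently on $\pi_\ast h_A(\cY)$. Therefore, every prime ideal of $\pi_0S$ which contains the annihilator of $\pi_\ast h_A(\cY)$ contains $z^\alpha$ for some $\alpha\in\Sigma$.

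Let $y$ be a finite sequence of generators of the product ideal $\prod_{\alpha\in\Sigma}(z^\alpha)$. We have just shown that $(y)$ acts nilpotently on $\pi_\ast h_A(\cY)$, so the source of $\chi_\Sigma$ is $(y)$-complete. Its target is $(y)$-complete by Proposition \ref{prop:torus}(i). Finally, $\chi_\Sigma/y$ is an equivalence by Proposition \ref{prop:torus}(ii) and Lemma \ref{lem:Koszul}. Hence $\chi_\Sigma$ is an equivalence.\qed

\section{Proof of Corollary \ref{cor:HKR}}\label{sec:finite}

Take $t=0$. The root of unity identifies $A$ with the constant group $(\bbZ/q)^n$. Hence
$$[X/G]^A=[Z/G]\qquad\text{where}\qquad Z:=\coprod_{(g_1,\ldots,g_n)}X^{g_1}\cap\cdots\cap X^{g_n}\,.$$
The scheme $Z$ is smooth and quasi-projective. By Theorem \ref{thm:character}, it remains to prove that $\pi_\ast h_A^\bor([Z/G])=(\pi_\ast h_A(Z))^G$.

On smooth schemes, $h_A$ is represented by the $\MGL$-module $\underline{\Hom}(\Sigma^\infty_+BA,\sE^\wedge_{I_n})[\cE^{-1}]$. This module is rational: $p$ is invertible by Lemma \ref{lem:roots}, and the other primes are units in $\Lambda$. Rational $\MGL$-modules are Beilinson motives, and so satisfy \'etale descent \cite[\S14.2--\S14.3]{CD}.

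Choose an embedding $G\subset\GL_N$. Applying Lemma \ref{lem:Borel} twice, and descent along the $G$-torsors $Z\times U_j\to(Z\times U_j)/G$, we obtain
$$h_A^\bor([Z/G])\simeq\lim_jh_A((Z\times U_j)/G)\simeq\lim_jh_A(Z\times U_j)^{hG}\simeq h_A(Z)^{hG}\,.$$
Since $h_A(Z)$ is rational, the homotopy groups of the last spectrum are $(\pi_\ast h_A(Z))^G$.\qed

\end{document}
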